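\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\mader}{\mathrm{mader}_{\delta^+}}
\newcommand{\cO}{\mathcal{O}}

\title{The Mader number of oriented cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Steiner and Szab\'o proved that a minimum out-degree polynomial in $\ell$ forces a subdivision of each orientation of the cycle of length $\ell$, and asked whether a linear bound is enough. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e had conjectured that $2\ell-1$ suffices.

We show that the exact threshold is $\ell-1$, for every orientation. We also show that large minimum out-degree forces a subdivision of any given disjoint union of oriented cycles, as conjectured by Gishboliner et al.
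\end{abstract}

\section{Introduction}
A classical theorem of Mader~\cite{mader67} says that an undirected graph of large enough average degree contains a subdivision of any prescribed graph. For digraphs, much less is understood. Here a \emph{subdivision} of a digraph $H$ arises by turning the arcs of $H$ into internally disjoint directed paths with the same ends and directions, and the natural density parameter is the minimum out-degree $\delta^+$. Following Aboulker et al.~\cite{aboulker}, we write $\mader(H)$ for the least $k$ such that every digraph $D$ with $\delta^+(D)\ge k$ contains a subdivision of $H$. This is the \emph{Mader number} of $H$, and $H$ is \emph{$\delta^+$-maderian} if it exists. The complete digraph on $|V(H)|-1$ vertices shows that
\begin{equation}\label{eq:lower}
\mader(H)\ge |V(H)|-1 .
\end{equation}

Thomassen's digraphs of large out-degree without even directed cycles~\cite{thom85} show that some digraphs on three vertices already fail to be $\delta^+$-maderian. Mader~\cite{mader85} conjectured that directed cycles are responsible for all such failures.

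\begin{conjecture}[\cite{mader85}]\label{con:mader}
If $H$ has no directed cycle, then $\mader(H)$ exists.
\end{conjecture}

This is known for the transitive tournament on four vertices~\cite{mader96} and open for the one on five. Aboulker et al.~\cite{aboulker} singled out the case of oriented cycles, for which they predicted an explicit bound.

\begin{conjecture}[\cite{aboulker}, Conjecture 27]\label{con:cycles}
If $C$ is an orientation of the cycle of length $\ell$, then $\mader(C)\le 2\ell-1$.
\end{conjecture}

The maximal directed subpaths of an oriented cycle are called its \emph{blocks}. For cycles with two blocks, Conjecture~\ref{con:cycles} was proved in~\cite{aboulker}. The bound was improved by Gishboliner, Steiner and Szab\'o~\cite{GSS}, and Liu and Yoo~\cite{LY} then obtained the optimal value $\ell-1$. Two-block cycles have also been studied in digraphs of large directed girth; see~\cite{CHHLWZ,ZC}.

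For arbitrary orientations, the existence of $\mader(C)$ is the main theorem of~\cite{GSS}. If $C$ has $2a$ blocks, each of length at most $b$, the proof given there yields $\mader(C)=O(ab^{11}\log(2b))$. We are not aware of any later improvement of this general bound. The same paper leaves the following question open.

\begin{problem}[\cite{GSS}]\label{prob:linear}
Is $\mader(C)=O(\ell)$ for all orientations $C$ of the cycle of length $\ell$?
\end{problem}

Our main result is that the trivial bound~\eqref{eq:lower} is the truth for every oriented cycle.

\begin{theorem}\label{thm:main}
Let $\ell\ge 3$ and let $C$ be any orientation of the cycle of length $\ell$. Then every digraph $D$ with $\delta^+(D)\ge \ell-1$ contains a subdivision of $C$. Hence $\mader(C)=\ell-1$.
\end{theorem}
\noindent
We prove Theorem~\ref{thm:main} in Section~\ref{sec:cycles}, using no outside result other than Menger's theorem.

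Theorem~\ref{thm:main} settles Conjecture~\ref{con:cycles} and Problem~\ref{prob:linear}. Since the extremal example is a complete digraph, the threshold is also $\ell-1$ for minimum semi-degree and for strong arc-connectivity. Moreover, a digraph of dichromatic number at least $\ell$ has a subdigraph of minimum out-degree at least $\ell-1$. So Theorem~\ref{thm:main} strengthens the result of~\cite{GSSdichromatic} that dichromatic number $\ell$ forces a subdivision of every oriented cycle of length $\ell$.

Thomassen~\cite{thom83} proved that large minimum out-degree forces many disjoint directed cycles. A common extension of this result and the existence of $\mader(C)$ was conjectured in~\cite{GSS}, and we confirm it as well.

\begin{theorem}\label{thm:union}
Every disjoint union of oriented cycles (digons allowed) is $\delta^+$-maderian.
\end{theorem}
\noindent
The short proof, given in Section~\ref{sec:union}, is of a different nature. It relies on the Directed Grid Theorem and on a dichotomy used by Albrechtsen and Steiner~\cite{AS}, and it gives a very large bound.

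\paragraph*{Notation.}
All digraphs are finite and non-empty, without loops or parallel arcs; digons may occur. The arc from $u$ to $v$ is $(u,v)$, and $D[X]$ is the subdigraph induced by $X$. For a set $X$ and a vertex $v$ we abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. A \emph{path} may have arcs in both directions, while a \emph{dipath} is directed. The number of arcs of a path $P$ is its length $|P|$, and $P$ is \emph{trivial} if $|P|=0$. We write $P[x,y]$ for the subpath between $x$ and $y$, and $P\circ Q$ for concatenation. \emph{Disjoint} always means vertex-disjoint. A strong component is \emph{terminal} if no arc leaves it.

\paragraph*{Preliminaries.}
We use Menger's theorem in the following form, in which trivial dipaths are allowed.
\begin{theorem}[\cite{menger}]\label{thm:menger}
Let $A$ and $B$ be vertex sets in a digraph and let $k\ge0$. Either there are $k$ disjoint dipaths from $A$ to $B$, or some set of fewer than $k$ vertices meets all dipaths from $A$ to $B$.
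\end{theorem}

\section{Subdivisions of oriented cycles}\label{sec:cycles}
Throughout this section $D$ is a fixed digraph. We first describe the plan. We grow the cycle as a path, and keep an unused set $X$ of large out-degree from which disjoint dipaths, called \emph{arms}, lead to the two ends of this path. A vertex of $X$ will be the source that closes the cycle. We can afford to lose one unit of out-degree for each vertex added to the path.

Extending the path against the direction of the arcs is easy, since we can take an in-neighbour in $X$. This step, and the connectivity condition that makes it repeatable, follow the method of Liu and Yoo~\cite{LY}; our linked pairs correspond to their well-connected sets. The new difficulty is to extend the path along the direction of the arcs, because a forward dipath may cut the arm leading to the other end. We therefore keep a reserve of $M$ arms leading to that end, where $M$ is the largest length of a forward block. We show that a forward block of length $f$ can be built so that at most $f$ of these arms are destroyed, and that one survives even when $f=M$. The reserve is then rebuilt from a surviving arm. It does not add to the total cost, because at the end it supplies a block of length $M$ of the cycle.

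\subsection{Linked Pairs and Octopuses}
A \emph{pair} $(X,B)$ consists of disjoint sets $X,B\subseteq V(D)$ with $X\neq\emptyset$. For $Y\subseteq X$, let $\partial Y$ be the set of vertices in $(X\cup B)\setminus Y$ that have an in-neighbour in $Y$. The \emph{degree} of the pair is $\min_{x\in X}|\partial\{x\}|$.

\begin{definition}
A pair $(X,B)$ is \emph{linked} if $|\partial Y|\ge |B|$ for every non-empty $Y\subseteq X$. It is \emph{tight} if, in addition, $|\partial Y|>|B|$ for every non-empty $Y\subsetneq X$. A \emph{core} of a linked pair is an inclusion-minimal non-empty set $K\subseteq X$ with $|\partial K|=|B|$.
\end{definition}

In a linked pair we have $\partial X=B$. Thus cores exist, and every vertex of $B$ has an in-neighbour in $X$.

\begin{lemma}\label{lem:pairs}
Let $(X,B)$ be a linked pair of degree at least $d$.
\begin{enumerate}
\item For $b\in B$, the pair $(X,B-b)$ is linked and has degree at least $d-1$. It is tight if $(X,B)$ is.
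\item For every non-empty $Y\subseteq X$ there are $|B|$ disjoint dipaths from $\partial Y$ to $B$ in $D[(X\cup B)\setminus Y]$. Each of them meets $B$ only in its last vertex.
\item If $K$ is a core, then $(K,\partial K)$ is tight and has degree at least $d$. Distinct cores are disjoint.
\item If $(X,B)$ is tight, then $D[X]$ is strongly connected. If moreover $d>|B|$, then for every $y\in X$ the pair $(X-y,B+y)$ is linked and has degree at least $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 holds because each set $\partial Y$ loses at most the vertex $b$.

If the dipaths in Item 2 do not exist, then by Theorem~\ref{thm:menger} some $S\subseteq (X\cup B)\setminus Y$ with $|S|<|B|$ meets all dipaths from $\partial Y$ to $B$ in $D[(X\cup B)\setminus Y]$. The set $Y'$ of vertices reachable from $Y$ in $D[X\cup B]-S$ then satisfies $Y\subseteq Y'\subseteq X$ and $\partial Y'\subseteq S$, a contradiction. The second assertion holds as every vertex of $B$ ends one of the dipaths.

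For $Y\subseteq K$, the set $\partial Y$ is the same in $(K,\partial K)$ as in $(X,B)$. Together with the minimality of $K$, this gives the first part of Item 3. For the second part, let $K,K'$ be cores and write $N[Y]=Y\cup\partial Y$. From $N[K\cup K']=N[K]\cup N[K']$ and $N[K\cap K']\subseteq N[K]\cap N[K']$ we get
\[
|\partial(K\cap K')|+|\partial(K\cup K')|\le|\partial K|+|\partial K'|=2|B|.
\]
If $K\cap K'\ne\emptyset$, then both terms on the left equal $|B|$, and $K=K\cap K'=K'$ by minimality.

In Item 4, the vertex set $Y$ of a terminal strong component of $D[X]$ has $\partial Y\subseteq B$, so $Y=X$. If $d>|B|$ then $|X|\ge2$. Every non-empty $Y\subseteq X-y$ has $|\partial Y|\ge|B|+1$, and $\partial Y$ is the same in both pairs.
\end{proof}

\begin{definition}
An \emph{octopus} $\cO$ consists of a linked pair $(X,B)$ and $|B|$ disjoint dipaths in $D-X$, one starting at each vertex of $B$. The set $X$ is the \emph{body}, the dipaths are the \emph{arms}, and their last vertices are the \emph{tips}. We write $V(\cO)$ for the set of vertices in the body or on an arm. The degree and the tightness of $\cO$ are those of $(X,B)$.
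\end{definition}

We view a linked pair as an octopus with trivial arms. By Lemma~\ref{lem:pairs}, each of the following operations turns an octopus into an octopus.
\begin{enumerate}[(O1)]
\item \emph{Delete} an arm. This lowers the degree by at most one and preserves tightness.
\item \emph{Cut} an arm at one of its vertices, keeping the initial segment.
\item \emph{Tighten}: replace $(X,B)$ by $(K,\partial K)$ for a core $K$, and prepend to the arms the dipaths given by Item 2 of Lemma~\ref{lem:pairs} for $Y=K$. The result is tight and has the same tips.
\item If the octopus is tight and its degree exceeds the number of arms, \emph{detach} any vertex from the body and make it a new trivial arm.
\end{enumerate}
Only (O1) can lower the degree. We say that $\cO'$ is \emph{derived} from $\cO$ if it arises by a sequence of these operations. In this case $V(\cO')\subseteq V(\cO)$, and every tip of $\cO$ that lies in $V(\cO')$ is still a tip of $\cO'$.

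The next lemma is essentially the two-block case of Theorem~\ref{thm:main}, due to Liu and Yoo~\cite{LY}, in the rooted form that we need.

\begin{lemma}\label{lem:fork}
Let $f\ge1$, let $(X,B)$ be a linked pair of degree at least $|B|+f-1$, and let $u,v\in B$ be distinct. Then $D[X\cup\{u,v\}]$ contains dipaths from some $x\in X$ to $u$ and to $v$ which share only $x$, the second of which has length at least $f$.
\end{lemma}
\begin{proof}
For $f=1$, apply Item 2 of Lemma~\ref{lem:pairs} to $Y=\{x\}$ for any $x\in X$. For $f\ge2$, tighten the pair. Let $K$ be the new body, and let $u',v'\in\partial K$ be the first vertices of the arms with tips $u,v$. Choose an in-neighbour $y\in K$ of $v'$. The pair $(K-y,\partial K+y)$ is linked and has degree at least $(|B|+1)+(f-1)-1$. By induction we obtain dipaths to $u'$ and to $y$, the second of length at least $f-1$. Extend them by the arc $(y,v')$ and the two arms.
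\end{proof}

\subsection{Forward Blocks}
We now build a long dipath that starts at a given vertex and ends at the tip of an arm, while another arm stays intact.

\begin{lemma}\label{lem:forward}
Let $m\ge f\ge1$ and $d\ge m+f$. Let $\cO$ be a tight octopus with body $K$, with $m$ arms and of degree at least $d$. Let $W$ be a dipath which starts at a vertex $s\notin V(\cO)$ and meets $K$ exactly in its last vertex. If $m=f$, assume also that $W$ is disjoint from some arm. Then there are a dipath $F$ in $D[V(W)\cup K]$ from $s$ to some vertex $q$, and an octopus $\cO'$ derived from $\cO$, such that:
\begin{enumerate}
\item $|F|\ge f$ and $V(F)\cap V(\cO')=\{q\}$;
\item $q$ is a tip of $\cO'$, there is at least one other tip, and all the other tips are tips of $\cO$;
\item $\cO'$ has degree at least $d-f+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $f$. Let $c$ be the number of arms met by $W$.

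Suppose first that $c\ge f$. The hypothesis then forces $m>f$. Let $q$ be the first vertex of $W$ for which $F:=W[s,q]$ meets $f$ arms. Then $|F|\ge f$, and $q$ is the only vertex of $F$ on the arm through $q$. Cut this arm at $q$ and delete the other $f-1$ arms met by $F$. There remain $m-f\ge1$ untouched arms, and all three items hold.

Now suppose that $c<f$, and let $e\in K$ be the last vertex of $W$. Note that $|W|\ge c+1$. Delete the $c$ arms met by $W$. This leaves a tight octopus with $m-c\ge1$ arms and degree at least $d-c>m-c$, so we can detach $e$. If $c=f-1$, we are done with $F:=W$ and $q:=e$.

Otherwise, tighten the octopus and then delete the arm with tip $e$. We obtain a tight octopus $\cO_2$ that is disjoint from $W$, has body $K_2\subseteq K-e$, has $m_2:=m-c$ arms, and has degree at least $d_2:=d-c-1$. Put $f_2:=f-c-1$. Then $1\le f_2<f$, $m_2>f_2$ and $d_2\ge m_2+f_2$. As $D[K]$ is strongly connected, it contains a dipath $W_2$ from $e$ which meets $K_2$ exactly in its last vertex. Induction, applied to $\cO_2$, $W_2$ and $f_2$, gives a dipath $F_2$ in $D[K]$ starting at $e$ and an octopus $\cO'$ of degree at least $d_2-f_2+1=d-f+1$. The dipath $F:=W\circ F_2$ has length at least $c+1+f_2=f$, and $F$ and $\cO'$ are as required.
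\end{proof}

The following lemma is the main step of the proof. In its application, $p$ is the growing end of our path and $R$ is the reserve. The lemma produces a new source $s$ and a new sink $q$. Most of the work goes into the case $f=M$, which is needed to reach the exact bound.

\begin{lemma}\label{lem:turn}
Let $M\ge f\ge1$ and $d\ge M+f+1$. Let $(X,B)$ be a tight pair with $B=R\cup\{p\}$, where $|R|=M$ and $p\in R$ is allowed. Suppose that its degree is at least $d+|B\setminus R|$. Then there are vertices $s,q\in X$, a dipath $G$ from $s$ to $p$, a dipath $F$ from $s$ to $q$ with $|F|\ge f$, a non-empty set $R'\subseteq R$, and an octopus $\cO'$ with set of tips $R'+q$ and degree at least $d-f$, such that:
\begin{enumerate}[(a)]
\item $V(G)\subseteq X+p$, \ $V(F)\subseteq X$ \ and \ $V(\cO')\subseteq X\cup R'$;
\item $V(F)\cap V(G)=\{s\}$, \ $V(F)\cap V(\cO')=\{q\}$ \ and \ $V(G)\cap V(\cO')\subseteq\{p\}$.
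\end{enumerate}
\end{lemma}
\begin{proof}
The degree of $(X,B)$ exceeds $|B|$, so $(X-v,B+v)$ is linked for every $v\in X$. We call its cores \emph{$v$-cores}. They are the minimal non-empty sets $K\subseteq X-v$ with $|\partial K|=|B|+1$, where $\partial$ refers to $(X,B)$. In particular, a $v$-core that avoids a vertex $v'\in X$ is also a $v'$-core.

For a $v$-core $K$, let $\cO(v,K)$ denote any octopus obtained by tightening $(X-v,B+v)$ to $K$. It is tight, its set of tips is $B+v$, and its degree is at least $d+|B\setminus R|$. The arm with tip $b\in B$ is trivial if and only if $b\in\partial K$. Recall also that $D[X]$ is strongly connected.

\paragraph{Case 1.} There are an in-neighbour $s\in X$ of $p$ and an $s$-core $K$ such that $f<M$ or $\partial K\cap R\neq\emptyset$.

Delete from $\cO(s,K)$ the $1+|B\setminus R|$ arms whose tips are not in $R$. What remains is a tight octopus which avoids $s$, has $M$ arms, and has degree at least $d-1\ge M+f$. Let $W$ be a shortest dipath from $s$ to $K$ in $D[X]$. If $f=M$, then some arm is a single vertex of $R$, and $W$ avoids it. So Lemma~\ref{lem:forward} applies, with $d-1$ in place of $d$. It gives $F$ and $\cO'$, and we let $G$ be the arc $(s,p)$.

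\medskip
Since $p$ has an in-neighbour in $X$, we may assume from now on that $f=M$ and that
\begin{equation}\label{eq:star}
\partial K\cap R=\emptyset\quad\text{whenever $v\in X$ is an in-neighbour of $p$ and $K$ is a $v$-core.}
\end{equation}

\paragraph{Case 2.} $p\in R$.

Take an in-neighbour $v\in X$ of $p$ and a $v$-core $K$. In $\cO(v,K)$, let $L_1$ be the arm with tip $p$, and let $L_2$ be the arm with tip $v$ followed by the arc $(v,p)$. These dipaths share only $p$. Take a shortest dipath from $v$ to $K$ in $D[X]$, let $s$ be its last vertex on $L_1\cup L_2$, and let $W$ be its segment starting at $s$. Say $s$ lies on $L_i$, and put $G:=L_i[s,p]$.

Replace the two arms with tips $p$ and $v$ by the single arm $L_{3-i}$. The resulting octopus is tight, its set of tips is $R$, its degree is at least $d-1$, and it meets $G$ only in $p$. Moreover, $W$ avoids the arm $L_{3-i}$, and $V(W)\cup K$ meets $G$ only in $s$. Hence Lemma~\ref{lem:forward}, again with $d-1$ in place of $d$, gives the required $F$ and $\cO'$.

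\paragraph{Case 3.} $p\notin R$.

Fix $r\in R$ and an in-neighbour $y\in X$ of $r$. For a $y$-core $K$, let $\cO_K$ be obtained from $\cO(y,K)$ by deleting the arm with tip $p$. This octopus is tight and has degree at least $d$, and its $M+1$ tips form the set $R+y$.

It is enough to satisfy the conclusion of the lemma with a non-empty set $R'\subseteq R+y$ and with an octopus $\cO'$ of degree at least $d-f+1$. Indeed, suppose that $y\in R'$. If also $r\in R'$, we delete the arm with tip $y$. If $r\notin R'$, then by (a) the vertex $r$ is unused, and we extend the arm with tip $y$ by the arc $(y,r)$.

\paragraph{Case 3.1.} For some $y$-core $K$ and some choice of $\cO_K$, the vertex $p$ has an in-neighbour $s\in X\setminus V(\cO_K)$.

Let $G$ be the arc $(s,p)$, and apply Lemma~\ref{lem:forward} to $\cO_K$ and a shortest dipath from $s$ to $K$ in $D[X]$. This is possible because $M+1>f$ and $d\ge (M+1)+f$. The octopus obtained has degree at least $d-f+1$, as needed.

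\paragraph{Case 3.2.} Case 3.1 does not apply.

Then $p\in\partial K$ for every $y$-core $K$. Otherwise the arm of $\cO(y,K)$ with tip $p$ would be non-trivial, and its penultimate vertex would put us in Case 3.1. Take a $y$-core $K$, an in-neighbour $v\in K$ of $p$, and a $v$-core $K'$. By~\eqref{eq:star} we have $r\notin\partial K'$, and hence $y\notin K'$. So $K'$ is a $y$-core too. As $v\in K\setminus K'$, Item 3 of Lemma~\ref{lem:pairs} shows that $K$ and $K'$ are disjoint. From here on we use only that $K$ and $K'$ are disjoint $y$-cores.

We may assume that some arm $L_0$ of $\cO_K$ avoids $K'$. Indeed, suppose that all $M+1$ arms meet $K'$. Their tips lie outside $K'$, so the segments following their last vertices in $K'$ are $M+1$ disjoint dipaths from $\partial K'-p$ to $R+y$ which avoid $K\cup K'$. Since $|\partial K'-p|=M+1$, we can take these segments as the arms of $\cO_{K'}$ and exchange the roles of $K$ and $K'$.

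The set $K'$ contains an in-neighbour of $p$. Since Case 3.1 does not apply, this vertex lies on an arm $L_1$ of $\cO_K$, and clearly $L_1\ne L_0$. Let $q$ be the first vertex of $L_1$ in $K'$. Obtain $\cO'$ from $\cO_K$ by cutting $L_1$ at $q$ and deleting the $M-1=f-1$ arms other than $L_0$ and $L_1$. Then $\cO'$ has degree at least $d-f+1$, and it meets $K'+p$ only in $q$.

Finally, $(K',\partial K')$ is tight, with $|\partial K'|=M+2$ and degree at least $d+1\ge M+f+2$. Hence $(K'-q,\partial K'+q)$ is linked and has degree at least $|\partial K'+q|+f-1$. By Lemma~\ref{lem:fork}, $D[K'+p]$ contains dipaths $G$ and $F$ from some $s\in K'-q$ to $p$ and to $q$, respectively, which share only $s$ and satisfy $|F|\ge f$. Together with $\cO'$, they satisfy (a) and (b).
\end{proof}

\subsection{Assembling the Cycle}
Let $n_1,\dots,n_{2j}$ be non-negative integers. A path from $u$ to $v$ has \emph{type} $(n_1,\dots,n_{2j})$ if it is a concatenation of $2j$ possibly trivial subpaths, where the $i$-th subpath has length at least $n_i$ and is directed towards $v$ for odd $i$ and towards $u$ for even $i$.

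\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of~\eqref{eq:lower}, only the first assertion needs proof. Put $k:=\ell-1$ and suppose that $\delta^+(D)\ge k$. The last vertex of a longest dipath in $D$ has all its out-neighbours on that dipath, which gives a directed cycle of length at least $\ell$. So we may assume that $C$ is not directed.

Traverse $C$ starting at a source, and let $f_0,g_1,f_1,g_2,\dots,f_{a-1},g_a$ be the lengths of its blocks in this order. Blocks of length $f_i$ are traversed forwards, and blocks of length $g_i$ backwards. We choose the starting source so that $M:=f_0$ is the largest of $f_0,\dots,f_{a-1}$. For $1\le j\le a$ and $0\le h<g_j$, define
\begin{equation}\label{eq:d}
d(j,h):=k-h-\sum_{i=1}^{j-1}(g_i+f_i)=M+(g_j-1-h)+\sum_{i=j}^{a-1}(f_i+g_{i+1}).
\end{equation}
For such $j,h$ and for $1\le m\le M$, a \emph{$(j,h,m)$-configuration} consists of a set $R=\{r_1,\dots,r_m\}$ of $m$ vertices, a vertex $p$ which may belong to $R$, an octopus $\cO$ with set of tips $R\cup\{p\}$, and paths $P_1,\dots,P_m$, subject to the following conditions.
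\begin{enumerate}[(i)]
\item $P_i$ is a path from $r_i$ to $p$ of type $(i-1,\,g_1,f_1,\dots,g_{j-1},f_{j-1},\,h)$. For $j=1$ this means type $(i-1,h)$.
\item Every vertex of $P_i$ that belongs to $V(\cO)$ is a tip.
\item $\cO$ has degree at least $d(j,h)$ if $p\in R$, and at least $d(j,h)+1$ if $p\notin R$.
\end{enumerate}
The paths $P_i$ may intersect each other arbitrarily, as only one of them will be used in the end.

A $(1,0,1)$-configuration exists. Indeed, if $X_0$ is the vertex set of a terminal strong component of $D$, then $(X_0,\emptyset)$ is a tight pair of degree at least $k=d(1,0)$. Detach any vertex, let it be both $p$ and $r_1$, and let $P_1$ be trivial.

Choose a configuration for which $(j,h,m)$ is lexicographically largest, and put $d:=d(j,h)$. Tightening $\cO$ preserves (i)--(iii). We may then make all arms trivial, as follows. Replace each tip by the first vertex of its arm, and extend each $P_i$ at its two ends by the arms with tips $r_i$ and $p$. (If $r_i=p$, then $P_i$ is trivial, and we replace it by the first vertex of this arm.) By (ii) we again obtain paths, and their types are preserved because the arms are directed towards the old tips. Thus we may assume that $\cO$ is a tight pair $(X,B)$ with $B=R\cup\{p\}$ and degree at least $d+|B\setminus R|$, and that all the $P_i$ avoid $X$.

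\paragraph{Claim 1.} $m=M$.
\begin{proof}
Suppose that $m<M$. By~\eqref{eq:d} we have $d\ge M$, so the degree exceeds $|B|$. Detach an in-neighbour $r_{m+1}\in X$ of $r_m$, and let $P_{m+1}$ be the arc $(r_{m+1},r_m)$ followed by $P_m$. This is a $(j,h,m+1)$-configuration, contrary to our choice.
\end{proof}

\paragraph{Claim 2.} $h=g_j-1$.
\begin{proof}
Otherwise $d\ge M+1$ by~\eqref{eq:d}, so again the degree exceeds $|B|$. Detach an in-neighbour $p'\in X$ of $p$, and delete the trivial arm $p$ if $p\notin R$. The new octopus has set of tips $R+p'$ and degree at least $d=d(j,h+1)+1$. Extending every $P_i$ backwards along the arc $(p',p)$ gives a $(j,h+1,M)$-configuration, a contradiction.
\end{proof}

\paragraph{Claim 3.} $j=a$.
\begin{proof}
Otherwise $d\ge M+f_j+1$ by~\eqref{eq:d}. As $f_j\le M$, we can apply Lemma~\ref{lem:turn} with $f:=f_j$. Let $s,q,G,F,R'$ and $\cO'$ be as in that lemma, and write $R'=\{r_{i_1},\dots,r_{i_{m'}}\}$ with $i_1<\dots<i_{m'}$. For $1\le c\le m'$, let $P'_c$ follow $P_{i_c}$ from $r_{i_c}$ to $p$, then $G$ backwards to $s$, and then $F$ to $q$. By (a) and (b), this is a path which meets $V(\cO')$ only in tips. Since $i_c\ge c$ and $h+|G|\ge g_j$, it has type $(c-1,g_1,f_1,\dots,g_j,f_j,0)$. The degree of $\cO'$ is at least $d-f_j=d(j+1,0)+1$. So we have a $(j+1,0,m')$-configuration with $q$ in the role of $p$, a contradiction.
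\end{proof}

By Claims 1--3, the path $P_M$ has type $(M-1,g_1,f_1,\dots,f_{a-1},g_a-1)$. Its length is at least $\ell-2\ge1$, so $r_M\ne p$. Lemma~\ref{lem:fork} with $f=1$ gives dipaths in $D[X\cup\{r_M,p\}]$ from some $x\in X$ to $r_M$ and to $p$, which share only $x$. Together with $P_M$ they form an oriented cycle with $2a$ blocks. Read from the source $x$, these blocks have lengths at least $f_0,g_1,f_1,\dots,f_{a-1},g_a$. This cycle is a subdivision of $C$.
\end{proof}

\section{Disjoint unions of oriented cycles}\label{sec:union}
We now prove Theorem~\ref{thm:union}. The idea, taken from~\cite{AS}, is that a digraph of large minimum out-degree either has two disjoint subdigraphs of large minimum out-degree, or has large directed tree-width.

A \emph{haven of order $w$} in $D$ assigns to each set $Z$ of fewer than $w$ vertices a strong component $\beta(Z)$ of $D-Z$, in such a way that $\beta(Z)\subseteq\beta(Z')$ whenever $Z'\subseteq Z$. The \emph{cylindrical grid} $\Gamma_n$ has vertex set $\{0,\dots,n-1\}\times\mathbb{Z}_{2n}$. It has an arc from each $(i,j)$ to $(i,j+1)$, and for $i<n-1$ an arc between $(i,j)$ and $(i+1,j)$, directed towards $(i+1,j)$ exactly when $j$ is even.

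A haven of order $w$ forces directed tree-width at least $w-1$~\cite{JRST}, and large directed tree-width forces $\Gamma_n$ as a butterfly minor~\cite{KK}. It is also standard that a butterfly minor of maximum total degree two is contained as a subdivision (see~\cite[Section 2]{AS}). We use these results in the following combined form.

\begin{theorem}[\cite{JRST,KK}]\label{thm:grid}
For every $n$ there is $w$ such that every digraph with a haven of order $w$ contains a subdivision of each subdigraph of $\Gamma_n$ of maximum total degree at most two.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $H$ be the disjoint union of the oriented cycles $H_1,\dots,H_t$, and let $\ell:=|V(H)|$. We first check that $\Gamma_n$ contains a subdivision of $H$ when $n$ is large. For a directed component we use one of the directed cycles $\{i\}\times\mathbb{Z}_{2n}$. For a component with $a\ge1$ sources, put $L:=2\ell$ and consider the vertices
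\[
s_0=(0,0),\qquad s_i=(iL,(a-i)L)\ \ (1\le i<a),\qquad q_i=(iL,(a+1-i)L)\ \ (1\le i\le a).
\]
For $1\le i<a$, join $s_i$ to $q_i$ and to $q_{i+1}$ by straight dipaths. Join $s_0$ to $q_1$ by a dipath turning at $(0,aL)$, and to $q_a$ by a dipath turning at $(aL,0)$. These dipaths exist because $L$ is even, and they form a cycle with $2a$ blocks, each of length at least $L$. Shifting the first coordinate makes the cycles for different components disjoint.

By Theorem~\ref{thm:grid}, there is therefore some $w$ such that a haven of order $w$ forces a subdivision of $H$. We show by induction on $i$ that $\delta^+(D)\ge\ell+(i-1)w$ forces a subdivision of $H_1\cup\dots\cup H_i$. For a single cycle, out-degree $\ell$ suffices by Theorem~\ref{thm:main} (and trivially for a digon), so let $i\ge2$.

Suppose that $D-Z$ has two terminal strong components for some $Z$ with $|Z|<w$. Both have minimum out-degree at least $\ell+(i-2)w$. Hence one contains a subdivision of $H_1\cup\dots\cup H_{i-1}$ and the other a subdivision of $H_i$, and we are done.

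Otherwise $D-Z$ has a unique terminal strong component $\beta(Z)$ whenever $|Z|<w$. Let $Z'\subseteq Z$. The component $\beta(Z')$ has minimum out-degree at least $w-|Z'|>|Z\setminus Z'|$, so $\beta(Z')-Z$ is non-empty. No arc of $D-Z$ leaves $\beta(Z')-Z$, which therefore contains $\beta(Z)$. Thus $\beta$ is a haven of order $w$, and $D$ contains a subdivision of $H$.
\end{proof}

\section{Open Problems}
Theorem~\ref{thm:main} determines the Mader number of a single cycle, whereas the bound behind Theorem~\ref{thm:union} depends on the Directed Grid Theorem and is presumably far from the truth.

\begin{problem}
Is $\mader(H)=O(|V(H)|)$ for every disjoint union $H$ of oriented cycles? Does equality always hold in~\eqref{eq:lower} for such $H$?
\end{problem}

For unions of digons, the first statement is a theorem of Alon~\cite{alon}, and the second is the Bermond--Thomassen conjecture~\cite{BT}.

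Conjecture~\ref{con:mader} remains open. Our method does not address it in general, since we close a cycle only in the last step, when the body is no longer needed. A natural next case is that of digraphs with two independent cycles.

\begin{problem}
Is every acyclic orientation of a theta graph (three internally disjoint paths with common ends) $\delta^+$-maderian?
\end{problem}

\begin{thebibliography}{99}

\bibitem{aboulker}
P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S.~Moura and S.~Thomass\'e.
Subdivisions in digraphs of large out-degree or large dichromatic number.
\emph{Electron. J. Combin.} 26(3) (2019), P3.19.

\bibitem{AS}
S.~Albrechtsen and R.~Steiner.
Proof of Lichiardopol's conjecture on disjoint directed cycles of distinct lengths.
arXiv:2608.20012, 2026.

\bibitem{alon}
N.~Alon.
Disjoint directed cycles.
\emph{J. Combin. Theory Ser. B} 68 (1996), 167--178.

\bibitem{BT}
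J.-C.~Bermond and C.~Thomassen.
Cycles in digraphs -- a survey.
\emph{J. Graph Theory} 5 (1981), 1--43.

\bibitem{CHHLWZ}
B.~Chen, J.~Hou, X.~Hou, S.~Liu, X.~Wang and X.~Zhou.
The exact digirth and out-degree bounds for $C(k,k)$-subdivision and out-forest in digraphs.
arXiv:2610.38574, 2026.

\bibitem{GSSdichromatic}
L.~Gishboliner, R.~Steiner and T.~Szab\'o.
Dichromatic number and forced subdivisions.
\emph{J. Combin. Theory Ser. B} 153 (2022), 1--30.

\bibitem{GSS}
L.~Gishboliner, R.~Steiner and T.~Szab\'o.
Oriented cycles in digraphs of large outdegree.
\emph{Combinatorica} 42 (2022), 1145--1187. arXiv:2008.13224.

\bibitem{JRST}
T.~Johnson, N.~Robertson, P.~D.~Seymour and R.~Thomas.
Directed tree-width.
\emph{J. Combin. Theory Ser. B} 82 (2001), 138--154.

\bibitem{KK}
K.~Kawarabayashi and S.~Kreutzer.
The directed grid theorem.
In \emph{Proc. 47th ACM Symposium on Theory of Computing} (2015), 655--664.

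\bibitem{LY}
C.-H.~Liu and Y.~Yoo.
Tight minimum degree conditions for apex-outerplanar minors and subdivisions in graphs and digraphs.
arXiv:2403.11470, 2024.

\bibitem{mader67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{mader85}
W.~Mader.
Degree and local connectivity in digraphs.
\emph{Combinatorica} 5 (1985), 161--165.

\bibitem{mader96}
W.~Mader.
On topological tournaments of order 4 in digraphs of outdegree 3.
\emph{J. Graph Theory} 21 (1996), 371--376.

\bibitem{menger}
K.~Menger.
Zur allgemeinen Kurventheorie.
\emph{Fund. Math.} 10 (1927), 96--115.

\bibitem{thom83}
C.~Thomassen.
Disjoint cycles in digraphs.
\emph{Combinatorica} 3 (1983), 393--396.

\bibitem{thom85}
C.~Thomassen.
Even cycles in directed graphs.
\emph{European J. Combin.} 6 (1985), 85--89.

\bibitem{ZC}
H.~Zhang and P.~Cheng.
Sharp digirth bounds for $C(k,k)$-subdivisions in digraphs.
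arXiv:2611.00720, 2026.

\end{thebibliography}

\end{document}
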